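\documentclass[reqno,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bss}{\boldsymbol{\sigma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hg}{\widehat{\gamma}}

\title{Fluctuations of the spherical Sherrington--Kirkpatrick free energy\\ without steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baik and Lee proved that the free energy of the 2-spin spherical Sherrington--Kirkpatrick model has Gaussian fluctuations at high temperature and Tracy--Widom fluctuations at low temperature. We give a short real-variable proof of their theorem, for the same general class of random matrices. A change of variables on the sphere writes the partition function as an explicit factor times the mean of a random variable with values in $(0,1]$. At high temperature the classical central limit theorem gives the limit of this mean. At low temperature we use only that, for the best choice of a parameter, it is at least $1/(2\sqrt N)$. This bound holds for every matrix, and its proof takes a few lines.
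\end{abstract}

\section{Introduction}

Let $J$ be an $N\times N$ real symmetric random matrix and put $M=-J/\sqrt N$. The partition function and the free energy of the spherical Sherrington--Kirkpatrick (SSK) model at inverse temperature $\beta>0$ are
\begin{equation}\label{eq:Z}
 Z_N=\int_{S_{N-1}}e^{\beta\langle\bss,M\bss\rangle}\,\dd\omega_N(\bss),
 \qquad F_N=\frac1N\log Z_N,
\end{equation}
where $\omega_N$ is the uniform probability measure on $S_{N-1}=\{\bss\in\R^N:\|\bss\|^2=N\}$.

The model goes back to Kosterlitz, Thouless, and Jones \cite{KTJ}. They expressed $Z_N$ as a contour integral, and a formal saddle point calculation led them to the limit
\begin{equation}\label{eq:Fsc}
 F(\beta)=\begin{cases}\beta^2, & \beta\le\frac12,\\[2pt]
 2\beta-\frac12\log(2\beta)-\frac34, & \beta\ge\frac12.\end{cases}
\end{equation}
Rigorous proofs follow from \cite{GM,Tal}. Other derivations of the limit that avoid the contour integral are given in \cite{BK,Ban}. The fluctuations around the limit were found by Baik and Lee \cite{BL}. We state their result first for Gaussian disorder.

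\begin{thm}[Baik--Lee]\label{thm:gauss}
Suppose that $J_{ii}=0$ and that the $J_{ij}$, $i<j$, are independent standard Gaussian variables.
\begin{enumerate}[(i)]
\item If $0<\beta<\frac12$, then $N(F_N-F(\beta))\Rightarrow\caN(f,\alpha)$, where
\[
 f=\tfrac14\log(1-4\beta^2)-2\beta^2,\qquad \alpha=-\tfrac12\log(1-4\beta^2)-2\beta^2 .
\]
\item If $\beta>\frac12$, then $(\beta-\frac12)^{-1}N^{2/3}(F_N-F(\beta))\Rightarrow TW_1$, the GOE Tracy--Widom law.
\end{enumerate}
\end{thm}

This is the case $w_2=0$, $W_4=3$ of their universality theorem.

\begin{thm}[Baik--Lee]\label{thm:wigner}
Suppose that the $J_{ij}$, $i\le j$, are independent and centered, and that each of their moments is bounded uniformly in $i,j,N$. Suppose that $\E J_{ij}^2=1$ and $\E J_{ij}^4=W_4$ for $i<j$, and that $\E J_{ii}^2=w_2\ge0$. Then Theorem~\ref{thm:gauss}(ii) holds, and Theorem~\ref{thm:gauss}(i) holds with
\begin{equation}\label{eq:falpha}
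\begin{split}
 f&=\tfrac14\log(1-4\beta^2)+\beta^2(w_2-2)+2\beta^4(W_4-3),\\
 \alpha&=-\tfrac12\log(1-4\beta^2)+\beta^2(w_2-2)+2\beta^4(W_4-3).
\end{split}
\end{equation}
\end{thm}

The proof in \cite{BL} starts from three facts about the spectrum of $M$: rigidity, the central limit theorem for linear statistics, and the Tracy--Widom law. Its work lies in passing from these facts to $F_N$, which is done by steepest descent for a random contour integral. At low temperature the saddle point is at distance about $1/N$ from a branch point. The argument there has to locate the saddle, bound the derivatives of all orders at it, and follow the path of steepest descent in order to exclude cancellation. Later works, such as \cite{LS} on the overlap and \cite{Lan,JKOP} on the critical window, obtain finer results from the same contour integral.

\bigskip

We start from the same three facts and replace all of the complex analysis by the following lemma. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M$. For $z>\lambda_1$ set
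\begin{equation}\label{eq:PhiN}
 \Phi_N(z)=\beta z-\frac1{2N}\sum_{i=1}^N\log(z-\lambda_i)-\frac{1+\log(2\beta)}2,
 \qquad p_i=p_i(z)=\frac1{2\beta(z-\lambda_i)} .
\end{equation}
The derivative $\Phi_N'=\beta(1-\frac1N\sum_ip_i)$ increases strictly from $-\infty$ to $\beta$. So $\Phi_N$ has a unique minimizer $\gamma$, characterized by $\sum_ip_i(\gamma)=N$. Let $g_1,\dots,g_N$ be independent standard Gaussian variables, independent of $M$, and write $\E_g$ for the expectation over them. Define
\begin{equation}\label{eq:K}
 K_N(z)=\E_g\exp\Big(-\frac N2\,h(1/R)\Big),\qquad
 R=\frac{\sum_ip_ig_i^2}{\sum_ig_i^2},\qquad h(x)=x-1-\log x .
\end{equation}
Since $h\ge0$, we have $0<K_N(z)\le1$.

\begin{lem}\label{lem:key}
Let $M$ be any real symmetric $N\times N$ matrix and let $\beta>0$.
\begin{enumerate}[(i)]
\item For every $z>\lambda_1$, we have $Z_N=e^{N\Phi_N(z)}K_N(z)$.
\item At the minimizer, $K_N(\gamma)\ge1/(2\sqrt N)$. Consequently,
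\begin{equation}\label{eq:var}
 0\le\min_{z>\lambda_1}\Phi_N(z)-F_N\le\frac{\log(4N)}{2N}.
\end{equation}
\end{enumerate}
\end{lem}

At high temperature we apply (i) at a non-random point $z$. The integrand in \eqref{eq:K} is bounded, so convergence in distribution of $\sqrt N(R-1)$ suffices to find the limit of $K_N$. No local limit theorem or tail estimate is needed. At low temperature the error in \eqref{eq:var} is far below the scale $N^{-2/3}$, and a single expansion of $\Phi_N$ near the edge finishes the proof. The same argument covers $\beta=\frac12+N^{-\delta}$ for $\delta<\frac13$. This extension was announced without proof in \cite{BL}; sharper results for Gaussian and moment-matched disorder are in \cite{Lan,JKOP}.

The lemma has close relatives in directional statistics, where the Gibbs measure of \eqref{eq:Z} is called the Bingham distribution. Part (i) is a change of measure to the angular central Gaussian law \cite{Tyler}. Kent, Ganeiber, and Mardia \cite{KGM} based a rejection sampler on this change of measure, and $K_N(\gamma)$ is its acceptance probability. Power \cite{Power} recently proved that this probability is at least $0.759/\sqrt N$, using the Gaussian $S$-inequality of Lata{\l}a and Oleszkiewicz and an extremal theorem of Sz\'ekely and Bakirov. Thus the statement of the lemma is not new. Our proof of (ii) uses neither of those theorems, and it gives the optimal constant (Remark~\ref{rem:sharp}). At high temperature, the closest earlier result is the second-order expansion of spherical integrals by Guionnet and Ma\"{\i}da \cite{GM}, which also rests on a Gaussian representation. The idea of expanding around the classical eigenvalue locations in Section~\ref{sec:low} is taken from \cite[Lemma 6.2]{BL}. What we add is the elementary proof of (ii) and the short route from the lemma to the fluctuation theorems. No result of \cite{BL} is used.

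\bigskip

Section~\ref{sec:general} states the general theorems, and Section~\ref{sec:examples} specializes them to Wigner matrices. Lemma~\ref{lem:key} is proved in Section~\ref{sec:rep}. Sections~\ref{sec:high} and~\ref{sec:low} treat high and low temperature, and Section~\ref{sec:third} treats the order of the transition. The constants for Wigner matrices are computed in the Appendix.

\begin{rem}[Notation]
The letters $c,C$ stand for positive constants that do not depend on $N$ and may change from line to line. We write $\Rightarrow$ for convergence in distribution and $x_+=\max\{x,0\}$. An event holds \emph{with high probability} if, for each $D>0$, its complement has probability at most $N^{-D}$ for all large $N$.
\end{rem}

\section{General results}\label{sec:general}

\subsection{Definitions and conditions}

From now on $M$ is an arbitrary real symmetric random matrix, and $F_N$ is defined by \eqref{eq:Z}. The following four conditions are those of \cite[Section 2.1]{BL}.

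\begin{cond}[Regularity]\label{c:reg}
The empirical spectral measure of $M$ converges weakly to a probability measure $\nu$ on $[C_-,C_+]$. The measure $\nu$ has a density that is positive on $(C_-,C_+)$ and equals $s_\nu\sqrt{C_+-x}\,(1+O(C_+-x))$ as $x\nearrow C_+$, where $s_\nu>0$.
\end{cond}

\begin{cond}[Rigidity]\label{c:rig}
Define $\gamma_k$ by $\nu([\gamma_k,C_+])=(k-\frac12)/N$, and let $\hat k=\min\{k,N+1-k\}$. For each $\epsilon>0$, with high probability,
\begin{equation}\label{eq:rig}
 |\lambda_k-\gamma_k|\le\hat k^{-1/3}N^{-2/3+\epsilon},\qquad 1\le k\le N.
\end{equation}
\end{cond}

\begin{cond}[Linear statistics]\label{c:lin}
If $\varphi:\R\to\R$ is compactly supported and analytic near $[C_-,C_+]$, then
\[
 \caN_\varphi:=\sum_i\varphi(\lambda_i)-N\int\varphi\,\dd\nu\ \Rightarrow\ \caN(\mu(\varphi),V(\varphi)),
\]
where $\mu(\varphi)$ and $V(\varphi)$ depend only on the restriction of $\varphi$ to $[C_-,C_+]$.
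\end{cond}

\begin{cond}[Largest eigenvalue]\label{c:edge}
For some constant $\kappa>0$, $\kappa N^{2/3}(\lambda_1-C_+)\Rightarrow TW_1$.
\end{cond}

In \cite{BL} the constant $\kappa$ is expressed through $s_\nu$. Its value plays no role here.

\begin{defn}\label{def:F}
Set $\beta_c=\frac12\int(C_+-x)^{-1}\dd\nu(x)$, which is finite by Condition~\ref{c:reg}, and
\[
 \Phi(z)=\beta z-\frac12\int\log(z-x)\,\dd\nu(x)-\frac{1+\log(2\beta)}2,\qquad z\ge C_+ .
\]
Let $\hg=\hg(\beta)$ be the minimizer of $\Phi$, and put $F(\beta)=\Phi(\hg)$.
\end{defn}

The derivative $\Phi'$ increases from $\beta-\beta_c$ to $\beta$. Hence $\hg=C_+$ for $\beta\ge\beta_c$, while for $\beta<\beta_c$,
\begin{equation}\label{eq:hg}
 \hg>C_+,\qquad \int\frac{\dd\nu(x)}{\hg-x}=2\beta .
\end{equation}

\subsection{Results for symmetric matrices}

The next three statements contain Theorems 2.9--2.11 of \cite{BL}.

\begin{thm}[Third order transition]\label{thm:third}
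Under Conditions~\ref{c:reg}--\ref{c:lin}, $F_N\to F(\beta)$ in probability for $\beta\ne\beta_c$. The function $F$ is $C^2$ on $(0,\infty)$, and $F'''$ has a jump at $\beta_c$.
\end{thm}

\begin{thm}[High temperature]\label{thm:high}
Assume Conditions~\ref{c:reg}--\ref{c:lin} and let $\beta<\beta_c$. Put
\[
 \varphi(x)=\log(\hg-x),\qquad v=\frac1{4\beta^2}\int\frac{\dd\nu(x)}{(\hg-x)^2}.
\]
Then $N(F_N-F(\beta))\Rightarrow\caN\big(-\frac12\log v-\frac12\mu(\varphi),\ \frac14V(\varphi)\big)$.
\end{thm}

\begin{thm}[Low temperature]\label{thm:low}
Assume Conditions~\ref{c:reg} and~\ref{c:rig}. Let $\beta>\beta_c$ be fixed or, more generally, let $\beta=\beta_N$ be bounded with $\beta-\beta_c\ge N^{-\delta}$ for some $\delta<\frac13$. For each $\epsilon>0$, with high probability,
\begin{equation}\label{eq:low}
 F_N=F(\beta)+(\beta-\beta_c)(\lambda_1-C_+)+O(N^{-1+\epsilon}).
\end{equation}
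If Condition~\ref{c:edge} also holds, then $\kappa(\beta-\beta_c)^{-1}N^{2/3}(F_N-F(\beta))\Rightarrow TW_1$.
\end{thm}

\subsection{Results for Hermitian matrices}

Let $M$ be Hermitian and let the spins range over the sphere of radius $\sqrt N$ in $\C^N$. The partition function is then the real one in dimension $2N$, at inverse temperature $\beta/2$, with each eigenvalue repeated twice. Repeating the eigenvalues does not change the function \eqref{eq:PhiN}. We may therefore apply Lemmas~\ref{lem:key} and~\ref{lem:clt} in dimension $2N$ and leave the rest of the proofs as they are. With $\varphi$ and $v$ taken at $\beta/2$, this gives
\begin{align*}
 N\big(F_N-2F(\beta/2)\big)&\Rightarrow\caN\big(-\tfrac12\log v-\mu(\varphi),\ V(\varphi)\big), &&\beta<2\beta_c,\\
 F_N-2F(\beta/2)&=(\beta-2\beta_c)(\lambda_1-C_+)+O(N^{-1+\epsilon}), &&\beta>2\beta_c,
\end{align*}
the second with high probability. A GUE Tracy--Widom limit for $\lambda_1$ thus passes to $F_N$. (The factor $2$ in the centering is missing in Section 2.3 of the arXiv version of \cite{BL}.)

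\section{Examples}\label{sec:examples}

Let $M=-J/\sqrt N$ with $J$ as in Theorem~\ref{thm:wigner}. The four conditions are then standard theorems on Wigner matrices. They are the inputs used in \cite[Section 3.1]{BL}, and they are the only random matrix results that we quote.
\begin{enumerate}
\item Condition~\ref{c:reg} holds with the semicircle law $\dd\nu=\frac1{2\pi}\sqrt{4-x^2}\,\dd x$ on $[-2,2]$.
\item Condition~\ref{c:rig} is the rigidity theorem of Erd\H{o}s, Yau, and Yin \cite{EYY}. See \cite[Theorem 2.9]{BGK} for the present moment assumptions.
\item Condition~\ref{c:lin} is the theorem of Bai and Yao \cite{BY}. With $\tau_\ell=\frac1\pi\int_0^\pi\varphi(2\cos\theta)\cos(\ell\theta)\,\dd\theta$, the parameters are
\begin{equation}\label{eq:BY}
\begin{split}
 \mu(\varphi)&=\tfrac14\big(\varphi(2)+\varphi(-2)\big)-\tfrac12\tau_0+(w_2-2)\tau_2+(W_4-3)\tau_4,\\
 V(\varphi)&=2\sum_{\ell\ge1}\ell\tau_\ell^2+(w_2-2)\tau_1^2+2(W_4-3)\tau_2^2 .
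\end{split}
\end{equation}
\item Condition~\ref{c:edge} holds with $\kappa=1$ \cite{So,EYY}. See \cite{SX} for the present moment assumptions.
\end{enumerate}
In the Appendix we check that $\beta_c=\frac12$, that $F$ is given by \eqref{eq:Fsc}, and that the mean and variance in Theorem~\ref{thm:high} are \eqref{eq:falpha}. Theorems~\ref{thm:gauss} and~\ref{thm:wigner} therefore follow from Theorems~\ref{thm:high} and~\ref{thm:low}. The general theorems apply equally to the invariant ensembles and sample covariance matrices discussed in \cite[Sections 3.2 and 3.3]{BL}.

\section{Representation of the partition function}\label{sec:rep}

In this section $M$ is fixed, and we write $\E$ for $\E_g$.

\begin{proof}[Proof of Lemma~\ref{lem:key}(i)]
Let $Q(x)=\sum_ix_i^2/p_i=2\beta\sum_i(z-\lambda_i)x_i^2$, and let $\omega$ be the uniform probability measure on the unit sphere. In an eigenbasis of $M$,
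\[
 Z_N=e^{N\beta z}\int e^{-NQ(x)/2}\,\dd\omega(x).
\]
The vector $y=(\sqrt{p_i}\,g_i)_{i}$ has density $(2\pi)^{-N/2}\prod_ip_i^{-1/2}\,e^{-Q(y)/2}$. For a unit vector $x$,
\[
 \int_0^\infty r^{N-1}e^{-r^2Q(x)/2}\,\dd r=Q(x)^{-N/2}\int_0^\infty r^{N-1}e^{-r^2/2}\,\dd r .
\]
By polar coordinates, $y/\|y\|$ therefore has density $\prod_ip_i^{-1/2}\,Q^{-N/2}$ with respect to $\omega$. (The constant is read off from the case $p_i\equiv1$.) Since $Q(y/\|y\|)=1/R$, we obtain
\[
 Z_N=e^{N\beta z}\prod_ip_i^{1/2}\ \E\big[R^{-N/2}e^{-N/(2R)}\big]
 =e^{N\beta z-N/2}\prod_ip_i^{1/2}\ \E\,e^{-Nh(1/R)/2}.
\]
The factor in front of the last expectation is $e^{N\Phi_N(z)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}(ii)]
Let $T=\sum_ig_i^2$. Its density $\rho_N(t)$ is proportional to $t^{N/2-1}e^{-t/2}$, so $(2t\rho_N(t))'=(N-t)\rho_N(t)$. Integrating from $Nx$ to $\infty$ gives, for $x>0$,
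\begin{equation}\label{eq:chi}
 \E\big[(T-N)\one_{\{T>Nx\}}\big]=2Nx\,\rho_N(Nx)=c_Ne^{-Nh(x)/2},
 \qquad c_N:=\E(T-N)_+ ,
\end{equation}
where the constant is found by taking $x=1$.

Now let $z=\gamma$, so that $\sum_ip_i=N$, and put $X=\sum_ip_i(g_i^2-1)=RT-N$. The ratio $R$ depends only on the direction of $(g_1,\dots,g_N)$, so it is independent of $T$. Using \eqref{eq:chi} with $x=1/R$, we get
\[
 c_NK_N(\gamma)=\E\big[(T-N)\one_{\{X>0\}}\big]=\sum_ia_i,
 \qquad a_i:=\E\big[(g_i^2-1)\one_{\{X>0\}}\big].
\]
Each $a_i$ is nonnegative. Indeed, given the other variables, the event $\{X>0\}$ has the form $\{g_i^2>t\}$, and $\E[(g_i^2-1)\one_{\{g_i^2>t\}}]\ge0$ for every real $t$, by \eqref{eq:chi} with $N=1$ if $t>0$ and trivially otherwise. Since $p_1$ is the largest of the $p_i$,
\[
 \sum_ia_i\ \ge\ \sum_i\frac{p_i}{p_1}\,a_i\ =\ \frac{\E X_+}{p_1}\ \ge\ \E(g_1^2-1)_+=c_1 .
\]
The second inequality is Jensen's, because $\E[X\mid g_1]=p_1(g_1^2-1)$. Thus $K_N(\gamma)\ge c_1/c_N$. Finally, $c_1=2\rho_1(1)=\sqrt{2/(\pi e)}$ and $c_N=\frac12\E|T-N|\le\frac12\sqrt{\operatorname{Var}T}=\sqrt{N/2}$. Hence
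\[
 K_N(\gamma)\ge\frac2{\sqrt{\pi eN}}\ge\frac1{2\sqrt N}.
\]
Together with (i) and $K_N\le1$, this gives \eqref{eq:var}.
\end{proof}

\begin{rem}\label{rem:sharp}
The bound $c_1/c_N=\Gamma(N/2)(2e/N)^{N/2}/\sqrt{2\pi e}$ is optimal for every $N\ge2$. It is the limit of $K_N(\gamma)$ when $\lambda_1$ is fixed and $\lambda_2=\dots=\lambda_N\to-\infty$, as computed in \cite{KGM,Power}. So this limit is the worst case for the sampler, which was observed numerically in \cite{KGM}.
\end{rem}

\section{High temperature case}\label{sec:high}

We first find the limit of the expectation in \eqref{eq:K} for non-random weights.

\begin{lem}\label{lem:clt}
Let $p_1,\dots,p_N\in(0,C]$ be non-random numbers, which may depend on $N$. Suppose that, as $N\to\infty$ along some sequence,
\begin{equation}\label{eq:weights}
 \frac1{\sqrt N}\sum_i(p_i-1)\to0,\qquad \frac1N\sum_ip_i^2\to v .
\end{equation}
Then $\E_g\,e^{-Nh(1/R)/2}\to v^{-1/2}$ along that sequence.
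\end{lem}

\begin{proof}
Write
\[
 \sqrt N(R-1)=\frac N{\sum_ig_i^2}\cdot\frac1{\sqrt N}\sum_i(p_i-1)g_i^2 .
\]
The first factor tends to $1$ in probability. The second is a sum of independent terms whose third absolute central moments add up to $O(N^{-1/2})$. Its mean tends to $0$ and its variance tends to $2(v-1)$. By Lyapunov's central limit theorem, $\sqrt N(R-1)\Rightarrow\sqrt{2(v-1)}\,\xi$ with $\xi$ standard Gaussian. Since $h(1/r)\sim\frac12(r-1)^2$ as $r\to1$, it follows that $Nh(1/R)\Rightarrow(v-1)\xi^2$. The function $e^{-t/2}$ is bounded and continuous on $[0,\infty)$, so the expectation converges to $\E\,e^{-(v-1)\xi^2/2}=v^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Fix a compact interval $I\subset(-\infty,\hg)$ that contains $[C_-,C_+]$ in its interior. By Condition~\ref{c:rig}, all eigenvalues lie in $I$ with high probability. Let $p(x)=1/(2\beta(\hg-x))$. We may apply Condition~\ref{c:lin} to $\varphi$, $p$ and $p^2$ after cutting them off smoothly outside $I$. When the spectrum lies in $I$, Lemma~\ref{lem:key}(i) at $z=\hg$ reads
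\begin{equation}\label{eq:highexact}
 N(F_N-F(\beta))=-\tfrac12\caN_\varphi+\log K_N(\hg),
\end{equation}
and the weights $p_i=p(\lambda_i)$ are positive and bounded.

We have $\int p\,\dd\nu=1$ by \eqref{eq:hg}, and $\int p^2\,\dd\nu=v$. Since $\caN_p$ and $\caN_{p^2}$ are tight, \eqref{eq:weights} holds in probability. Place the matrices on one probability space. Every subsequence then has a further subsequence along which the hypotheses of Lemma~\ref{lem:clt} hold almost surely. Hence $K_N(\hg)\to v^{-1/2}$ in probability. The theorem follows from \eqref{eq:highexact} and Condition~\ref{c:lin} for $\varphi$.
\end{proof}

\section{Low temperature case}\label{sec:low}

By \eqref{eq:var}, it remains to find the minimum of $\Phi_N$. We show that $\Phi_N$ is close to the tangent line of $\Phi$ at $C_+$ between the two points
\[
 z_-=\lambda_1+\frac1{2\beta N},\qquad z_+=\lambda_1+N^{-2/3}.
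\]

\begin{lem}\label{lem:edge}
Assume Condition~\ref{c:reg}, and suppose that \eqref{eq:rig} holds for a given $\epsilon>0$. Then, uniformly for $z\in[z_-,z_+]$ and for $\beta\ge\beta_c$ in a bounded set,
\begin{equation}\label{eq:edge}
 \Phi_N(z)=F(\beta)+(\beta-\beta_c)(z-C_+)+O(N^{-1+3\epsilon}).
\end{equation}
\end{lem}

\begin{proof}
For $0<t\le1$, define $d(t)\in(0,C_+-C_-]$ by $\nu([C_+-d(t),C_+])=t$. This function is increasing, and $ct^{2/3}\le d(t)\le Ct^{2/3}$ by Condition~\ref{c:reg}. Put $d_k=d((k-\frac12)/N)=C_+-\gamma_k$. For a monotone integrable function $u$ on $(0,1]$, the errors of the midpoint rule on all cells but the first are bounded by a telescoping sum:
\[
 \Big|\sum_{k=1}^Nu\Big(\frac{k-1/2}N\Big)-N\int_0^1u\,\Big|
 \le\big|u(1)-u(\tfrac1N)\big|+\big|u(\tfrac1{2N})\big|+N\int_0^{1/N}|u| .
\]
Taking $u=\log d$ and $u=1/d$, we find
\begin{equation}\label{eq:riemann}
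 \sum_k\log d_k=N\int\log(C_+-x)\,\dd\nu(x)+O(\log N),\qquad
 \sum_k\frac1{d_k}=2\beta_cN+O(N^{2/3}).
\end{equation}

Let $s=z-C_+$. By \eqref{eq:rig} with $k=1$, we have $|s|\le CN^{-2/3+\epsilon}$. Write
\[
 x_k:=\frac{z-\lambda_k}{d_k}=1+\frac s{d_k}+\frac{\gamma_k-\lambda_k}{d_k}.
\]
From \eqref{eq:rig}, the bounds $c(k/N)^{2/3}\le d_k\le C$, and $z\ge z_-$, we get
\[
 \frac{|\gamma_k-\lambda_k|}{d_k}\le\frac{CN^\epsilon}{\hat k^{1/3}k^{2/3}}\le\frac{CN^\epsilon}{\hat k},\qquad
 |x_k-1|\le\frac{CN^\epsilon}{k^{2/3}},\qquad x_k\ge\frac cN .
\]
For $x\ge c/N$ we have $0\le h(x)\le C(x-1)^2\log N$. This follows from Taylor's theorem if $x\ge\frac12$, and from $h(x)\le\log(1/x)$ if $x<\frac12$. Summing $\log x_k=(x_k-1)-h(x_k)$ over $k$ therefore gives
\[
 \sum_k\log x_k=s\sum_k\frac1{d_k}+O\Big(N^\epsilon\sum_k\frac1{\hat k}+N^{2\epsilon}\log N\sum_k\frac1{k^{4/3}}\Big)
 =2\beta_cNs+O(N^{3\epsilon}),
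\]
where the last step uses \eqref{eq:riemann}. Adding $\sum_k\log d_k$, we obtain
\[
 \frac1N\sum_k\log(z-\lambda_k)=\int\log(C_+-x)\,\dd\nu(x)+2\beta_cs+O(N^{-1+3\epsilon}).
\]
Since $F(\beta)=\Phi(C_+)$, this is \eqref{eq:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Take $\epsilon>0$ with $3\epsilon<\frac13-\delta$, and work on the event \eqref{eq:rig}. Since $p_1(\gamma)\le\sum_ip_i(\gamma)=N$, we have $\gamma\ge z_-$. By Lemma~\ref{lem:edge}, for large $N$,
\[
 \Phi_N(z_+)-\Phi_N(z_-)=(\beta-\beta_c)(z_+-z_-)+O(N^{-1+3\epsilon})>0 .
\]
As $\Phi_N$ decreases on $(\lambda_1,\gamma]$, this forces $\gamma<z_+$. Thus \eqref{eq:edge} holds on an interval that contains the minimizer. The affine function in \eqref{eq:edge} is smallest at the left endpoint $z_-=\lambda_1+O(1/N)$, so
\[
 \min_{z>\lambda_1}\Phi_N(z)=F(\beta)+(\beta-\beta_c)(\lambda_1-C_+)+O(N^{-1+3\epsilon}).
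\]
Since $\epsilon$ is arbitrarily small, \eqref{eq:var} now gives \eqref{eq:low}. After multiplication by $(\beta-\beta_c)^{-1}N^{2/3}$, the error is $O(N^{\delta-1/3+3\epsilon})=o(1)$. The Tracy--Widom limit follows from Condition~\ref{c:edge}.
\end{proof}

\section{Third order phase transition}\label{sec:third}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
The convergence of $F_N$ follows from Theorem~\ref{thm:high}, \eqref{eq:low} and \eqref{eq:rig}. Put $t(\beta)=\hg(\beta)-C_+$. This function is continuous, and it vanishes for $\beta\ge\beta_c$. Since $\Phi'(\hg)=0$ for $\beta<\beta_c$, on both sides of $\beta_c$ we have
\[
 F'(\beta)=C_++t(\beta)-\frac1{2\beta}.
\]
For $\beta<\beta_c$, let $m_j=\int(C_++t-x)^{-j}\,\dd\nu(x)$. Differentiating $m_1=2\beta$ gives $t'=-2/m_2$ and $t''=8m_3/m_2^3$. By Condition~\ref{c:reg} and the substitution $C_+-x=ty$, as $t\searrow0$,
\[
 m_j\sim s_\nu t^{3/2-j}\int_0^\infty\frac{\sqrt y\,\dd y}{(1+y)^j},\qquad j=2,3 .
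\]
The two integrals equal $\pi/2$ and $\pi/8$. Hence $t'\to0$ and $t''\to8/(\pi s_\nu)^2\ne0$ as $\beta\nearrow\beta_c$. So $F$ is $C^2$ and $F'''$ jumps at $\beta_c$.
\end{proof}

\appendix
\section{Appendix: constants for Wigner matrices}

Let $0<q<1$, $z=q+q^{-1}$ and $\varphi(x)=\log(z-x)$. Since $z-2\cos\theta=|1-qe^{\mathrm i\theta}|^2/q$,
\[
 \varphi(2\cos\theta)=-\log q-2\sum_{\ell\ge1}\frac{q^\ell}\ell\cos(\ell\theta).
\]
Thus $\tau_0=-\log q$, and $\tau_\ell=-q^\ell/\ell$ for $\ell\ge1$. Under $x=2\cos\theta$ the semicircle law becomes $\frac1\pi(1-\cos2\theta)\,\dd\theta$ on $[0,\pi]$, so $\int\varphi\,\dd\nu=\tau_0-\tau_2$. This identity and two differentiations in $q$ give
\[
 \int\log(z-x)\,\dd\nu(x)=\frac{q^2}2-\log q,\qquad
 \int\frac{\dd\nu(x)}{z-x}=q,\qquad
 \int\frac{\dd\nu(x)}{(z-x)^2}=\frac{q^2}{1-q^2}.
\]
Letting $q\nearrow1$, we find $\beta_c=\frac12$ and $\int\log(2-x)\,\dd\nu(x)=\frac12$. This gives \eqref{eq:Fsc} for $\beta\ge\frac12$.

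For $\beta<\frac12$, take $q=2\beta$. Then $\hg=z$, $F(\beta)=q^2/4=\beta^2$ and $v=1/(1-q^2)$. Moreover, \eqref{eq:BY} becomes
\begin{align*}
 \mu(\varphi)&=\tfrac12\log(1-q^2)-\tfrac12(w_2-2)q^2-\tfrac14(W_4-3)q^4,\\
 V(\varphi)&=-2\log(1-q^2)+(w_2-2)q^2+\tfrac12(W_4-3)q^4 .
\end{align*}
Therefore $-\frac12\log v-\frac12\mu(\varphi)=f$ and $\frac14V(\varphi)=\alpha$, with $f$ and $\alpha$ as in \eqref{eq:falpha}.

\end{document}
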